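\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CK}{C_{\mathrm K}}
\newcommand{\Cqv}{C_{\mathrm{qv}}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}

\title{A short proof of uniform-in-time strong convergence of a splitting
for the damped stochastic Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To approximate the long-time dynamics of the periodic damped stochastic
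Korteweg--de Vries (sKdV) equation, Li, Li, Zhou, and Wang alternated the exact
KdV flow with an exact Ornstein--Uhlenbeck step. For large damping, they proved
an exponentially weighted strong error bound of order \(1\), uniformly in time.
We give a short proof of their theorem. We interpolate the approximation and
add to it the damped Airy convolution of its residual. The resulting process
solves the sKdV equation up to a forcing of the order of the step size, so a
pathwise energy inequality bounds the error. The argument needs one Lyapunov
function, at the \(H^2\) level. It uses neither the sixth KdV invariant nor a
local error analysis. It covers the whole parameter range of the original
theorem and weakens the assumption on the initial datum from \(H^6\) to \(H^2\).
\end{abstract}

\section{Introduction}

Fix a stochastic basis \((\Omega,\F,(\F_t)_{t\geq0},\mathbb P)\) with a complete
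and right-continuous filtration, carrying a cylindrical Wiener process \(W\) on
a separable Hilbert space \(\mathfrak U\). This paper concerns the time
discretization of the damped stochastic Korteweg--de Vries (sKdV) equation
\begin{equation}
 \mathrm du=\{F(u)-\lambda u\}\dd t+\Phi\dd W,
 \qquad F(v)=-\partial_x^3v-\tfrac12\partial_x(v^2),
 \qquad u(0)=u_0,
 \label{eq:skdv}
\end{equation}
on the circle \(\T=\mathbb R/(2\pi\mathbb Z)\), with damping \(\lambda>0\) and a
deterministic Hilbert--Schmidt operator \(\Phi\). Write \(\K_t\) for the flow of
the KdV equation \(\partial_tv=F(v)\), and put \(t_n=nh\). Li, Li, Zhou, and
Wang \cite{LLZW} studied the KdV--Ornstein--Uhlenbeck (KdV--OU) splitting
\begin{equation}
 U^0=u_0,\qquad
 U^{n+1}=e^{-\lambda h}\K_hU^n
 +\int_{t_n}^{t_{n+1}}e^{-\lambda(t_{n+1}-r)}\Phi\dd W(r).
 \label{eq:scheme}
\end{equation}
Their main result \cite[Theorem~4.6]{LLZW} assumes that \(u_0\) and \(\Phi\)
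have mean zero and \(H^6\) regularity. For small \(a>0\), large \(\lambda\), and
small \(h\), it states that
\begin{equation}
 \sup_{n\geq0}\E\left[e^{2aG(U^n)}\|u(t_n)-U^n\|_{L^2}^2\right]\leq Ch^2,
 \label{eq:intro-main}
\end{equation}
where \(G\) is the Lyapunov function recalled in Section~\ref{sec:lyapunov}.

The proof in \cite{LLZW} is a recursion for the weighted error. Its local error
estimates apply \(F\) twice and lose six derivatives, so they require
\(H^6\) moments that are uniform in time. These come from the sixth invariant of
the KdV hierarchy. Moreover, the centered part of each local error is correlated
with the weight, and controlling this correlation takes a separate analysis of
a time-dependent exponential weight.

Both difficulties disappear if the defects of the scheme are summed before they
are compared with the solution. The natural interpolation \(V\) of
\eqref{eq:scheme} solves \eqref{eq:skdv} up to an explicit residual \(R\). This
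residual has size \(h^{1/2}\), but its leading part is centered on each time
step. Hence
\[
 \rho(t)=\int_0^te^{-(t-r)(\partial_x^3+\lambda)}R(r)\dd r
\]
has size \(h\) in \(H^1\), uniformly in time. The corrected process \(V+\rho\)
solves \eqref{eq:skdv} up to the term \(\partial_x(V\rho+\rho^2/2)\), which has
size \(h\) in \(L^2\). The Airy group absorbs the third derivative of \(\rho\),
and so \(H^2\) moments of the scheme suffice. A pathwise Gronwall inequality then
bounds the fourth moment of the error, and the weight is inserted at the end by
the Cauchy--Schwarz inequality. This gives Theorem~\ref{thm:main}, which
contains \eqref{eq:intro-main} for all the parameters allowed in \cite{LLZW} and
holds for every \(u_0\in H^2_0\).

On the theoretical side, invariant measures for damped sKdV were constructed on
the line by Ekren, Kukavica, and Ziane \cite{EKZ}. On the circle, Glatt-Holtz,
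Martinez, and Richards \cite{GHMR} built Lyapunov functions from the KdV
invariants and proved exponential mixing for large damping. The function \(G\)
and its coefficient estimates are due to them. From \cite{LLZW} we take two
observations: the scheme inherits these estimates because the KdV step
preserves \(G\), and the \(L^2\) stability estimate involves only one of the two
trajectories. We prove all of these facts in the form that we need.

On the numerical side, Debussche and Printems \cite{DP} proved convergence of a
semi-discrete scheme without a rate, and Cui et al.\ \cite{CDDS} obtained strong
error bounds for small noise. Li, Niu, and Li \cite{LNL} recently proved strong
order \(1\) for the implicit midpoint method, for all \(\lambda\geq0\) and
\(H^{9/2}\) data. These results concern bounded time intervals. We know of no
earlier proof of \eqref{eq:intro-main} other than the one in \cite{LLZW}.

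The devices in our argument have precedents for other equations. The gain of half
an order from centered defects underlies Milstein's theorem \cite{MT}. Measuring
a residual through its convolution with the linear semigroup is the idea of the
stochastic Spijker norm; see Kruse \cite{Kruse}. Subtracting the solution of a
linear equation and treating the remainder pathwise is familiar from Da Prato
and Debussche \cite{DD}. Exponential Lyapunov bounds \cite{CHJ} were combined
with Gronwall's and H\"older's inequalities in the perturbation theory of
Hutzenthaler and Jentzen \cite{HJ}, which Dai and Wang \cite{DW} refined to
order \(1\) in finite dimensions. Our contribution is to combine these devices
through the corrector \(\rho\), which removes the need for high Sobolev norms of
the solution and of the scheme.

Section~\ref{sec:setting} fixes the setting and lists the results that we quote.
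Section~\ref{sec:lyapunov} proves the moment bounds, and
Section~\ref{sec:strong} proves the main theorem. Section~\ref{sec:weak} records
consequences for weak errors and invariant measures, and
Section~\ref{sec:conclusion} contains closing remarks.

\section{The splitting for stochastic KdV}
\label{sec:setting}

In this section, we fix notation and state the standard facts on which the
proof rests. Let \(H^m_0\) be the space of real functions in \(H^m(\T)\) with
mean zero. We write \(\|\cdot\|\) and \(\langle\cdot,\cdot\rangle\) for the norm
and inner product of \(L^2(\T)\). For a random function \(X\), we put
\[
 \|X\|_{p,m}=\bigl(\E\|X\|_{H^m}^p\bigr)^{1/p}.
\]
We assume throughout that
\begin{equation}
 \Phi\in L_2(\mathfrak U,H^6_0),\qquad\lambda\geq1,\qquad0<h\leq1,
 \label{eq:standing}
\end{equation}
where \(L_2\) denotes the Hilbert--Schmidt class. The same \(W\) drives
\eqref{eq:skdv} and \eqref{eq:scheme}, and \(u_0\) is deterministic unless
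stated otherwise. Constants never depend on \(h\), on time, or on the initial
data. Besides It\^o's formula in Hilbert spaces \cite{DZ}, we use three facts.

\begin{enumerate}
\item[(A)] For each integer \(m\geq2\), the KdV flow is global on \(H^m_0\), and
\((t,v)\mapsto\K_tv\) is continuous. It conserves \(\|v\|\) and
\[
 I_2(v)=\int_\T\Bigl\{(\partial_x^2v)^2-\tfrac53v(\partial_xv)^2
 +\tfrac5{36}v^4\Bigr\}\dd x;
\]
see \cite{KT,MGK}. In particular, \eqref{eq:scheme} defines an adapted sequence
in \(H^m_0\) when \(u_0\in H^m_0\) and \(2\leq m\leq6\).

\item[(B)] For \(m\in\{2,6\}\) and \(u_0\in H^m_0\), equation \eqref{eq:skdv}
has a unique adapted solution with paths in \(C([0,\infty);H^m_0)\). The map
\(u_0\mapsto u(t)\) is continuous on \(H^m_0\), in probability
\cite[Proposition~2.6]{GHMR}.

\item[(C)] If \((\xi_j)\) is a finite martingale difference sequence in
\(H^1\) and \(2\leq p<\infty\), then
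\[
 \Bigl\|\sum_j\xi_j\Bigr\|_{p,1}^2\leq C_p\sum_j\|\xi_j\|_{p,1}^2.
\]
This is Burkholder's inequality in a Hilbert space \cite{Burkholder}, followed
by Minkowski's inequality.
\end{enumerate}

\section{Lyapunov structure and exponential moment bounds}
\label{sec:lyapunov}

In this section, we bound exponential moments of \(G\) along the solution and
along the scheme. As in \cite{GHMR,LLZW}, set
\[
 J(v)=I_2(v)+\bar\alpha_2(1+\|v\|^2)^{7/3},\qquad G(v)=J(v)^{3/7},
\]
with a constant \(\bar\alpha_2>0\). By (A), the KdV flow conserves \(J\). Let
\((e_k)\) be an orthonormal basis of \(\mathfrak U\). Along an
Ornstein--Uhlenbeck process, the drift and the quadratic-variation density of
\(G\) are
\[
 b(v)=-\lambda DG(v)[v]+\tfrac12\sum_kD^2G(v)[\Phi e_k,\Phi e_k],
 \qquad q(v)=\sum_k|DG(v)[\Phi e_k]|^2.
\]

\begin{lemma}[Coefficient estimates]
\label{lem:coefficients}
For all large \(\bar\alpha_2\), there are positive constants
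\(C,\CK,C_0,\Cqv\), independent of \(\lambda\geq1\), such that for
\(v,w\in H^2_0\),
\begin{gather}
 J(v)\geq1,\qquad\|v\|_{H^2}^2\leq CJ(v),\label{eq:coercive}\\
 -\int_\T(\partial_xv)w^2\dd x\leq\CK(1+G(v))\|w\|^2,\label{eq:transport}\\
 b(v)\leq-\tfrac57\lambda G(v)+C_0\lambda,\qquad q(v)\leq\Cqv G(v).
 \label{eq:bq}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: coercivity.}
Put \(N=1+\|v\|^2\), \(\beta=\|\partial_x^2v\|\), and
\(T=\int v(\partial_xv)^2\). We have \(\|\partial_xv\|^2\leq\|v\|\beta\), and
\(\|g\|_{L^\infty}^2\leq2\|g\|\|\partial_xg\|\) for \(g\in H^1_0\). Therefore
\[
 \|v\|_{L^\infty}\leq CN^{3/8}\beta^{1/4},\qquad
 \|\partial_xv\|_{L^\infty}\leq CN^{1/8}\beta^{3/4},\qquad
 |T|\leq CN^{7/8}\beta^{5/4}.
\]
By Young's inequality, every large \(\bar\alpha_2\geq4\) satisfies
\begin{equation}
 \tfrac{20}9|T|\leq\tfrac13\beta^2+\bar\alpha_2N^{7/3}.
 \label{eq:young}
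\end{equation}
Then \(J\geq\frac34\beta^2+N^{7/3}\), which gives \eqref{eq:coercive} and
\begin{equation}
 N\leq G,\quad\beta\leq CG^{7/6},\quad\|\partial_xv\|\leq CG^{5/6},\quad
 \|v\|_{L^\infty}\leq CG^{2/3},\quad\|\partial_xv\|_{L^\infty}\leq CG.
 \label{eq:sizes}
\end{equation}
The last bound implies \eqref{eq:transport}.

\step{Step 2: derivatives of \(G\).}
Let \(\|\phi\|_{H^2}\leq1\), so that \(\phi\) and \(\partial_x\phi\) are bounded.
Differentiating each term of \(J\) and using \eqref{eq:sizes}, we find
\begin{align*}
 |DJ(v)[\phi]|&\leq C\bigl(\beta+\|\partial_xv\|^2+\|v\|\|\partial_xv\|
 +\|v\|_{L^\infty}\|v\|^2+N^{11/6}\bigr)\leq CG^{11/6},\\
 |D^2J(v)[\phi,\phi]|&\leq C\bigl(\|\partial_xv\|+N^{4/3}\bigr)\leq CG^{4/3}.
\end{align*}
Now \(DG=\frac37G^{-4/3}DJ\), and \(D^2G\leq\frac37G^{-4/3}D^2J\) because
\(s\mapsto s^{3/7}\) is concave. Hence \(q\leq\Cqv G\), and the trace term in
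\(b\) is bounded above by a constant. Finally, \eqref{eq:young} gives
\[
 \begin{split}
 DJ(v)[v]-\tfrac53J(v)
 &=\tfrac13\beta^2-\tfrac{20}9T+\tfrac{35}{108}\int_\T v^4\dd x
 +\bar\alpha_2N^{4/3}\bigl(3N-\tfrac{14}3\bigr)\\
 &\geq\bar\alpha_2N^{4/3}\bigl(2N-\tfrac{14}3\bigr)\geq-C.
 \end{split}
\]
Thus \(DG(v)[v]\geq\frac57G-C\), and the bound on \(b\) follows.
\end{proof}

From now on, \(\bar\alpha_2,\CK,C_0,\Cqv\) are any positive constants for which
\eqref{eq:coercive}--\eqref{eq:bq} hold.

\begin{proposition}[Uniform exponential moments]
\label{prop:moments}
Let \(u_0\in H^6_0\) and \(0<a\leq1/(7\Cqv)\), and put
\(\Theta=e^{4aG(u_0)}\geq1\). There is a constant \(B\) such that, for
\(0\leq r\leq t\) and \(n\geq0\),
\begin{gather}
 \E e^{4aG(u(t))}\leq e^{-t}\Theta+B,\qquad
 \E e^{4aG(U^n)}\leq e^{-t_n}\Theta+B,\label{eq:endpoint}\\
 \E\exp\Bigl\{\frac{12a\lambda}7\int_r^tG(u(s))\dd s\Bigr\}
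 \leq(1+B)\,\Theta\,e^{4aC_0\lambda(t-r)}.\label{eq:integrated}
\end{gather}
\end{proposition}

\begin{proof}
Let \(X\) be either \(u\) or a solution of
\(\mathrm dX=-\lambda X\dd t+\Phi\dd W\) in \(H^6_0\). In both cases \(X\) is an
It\^o process in \(H^2_0\), where \(G\) is smooth with derivatives bounded on
bounded sets. Conservation of \(G\) gives \(DG(v)[F(v)]=0\) on \(H^6_0\), so
\(F\) does not contribute to It\^o's formula for \(Y=e^{4aG(X)}\). Since
\(2aq\leq\frac27\lambda G\), we obtain
\begin{equation}
 \mathrm dY=4aY\{b(X)+2aq(X)\}\dd t+\mathrm dM
 \leq4a\lambda Y\bigl\{C_0-\tfrac37G(X)\bigr\}\dd t+\mathrm dM,
 \label{eq:ito}
\end{equation}
with a continuous local martingale \(M\). The last drift is at most \(B-Y\), where
\[
 B=\sup_{g\geq0}e^{4ag}\bigl\{1+4a\lambda(C_0-\tfrac37g)\bigr\}<\infty.
\]
Thus \(e^t(Y-B)\) is a local supermartingale. It is bounded below on bounded
intervals, so Fatou's lemma yields
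\[
 \E[Y(t)\mid\F_r]-B\leq e^{-(t-r)}(Y(r)-B).
\]
This proves \eqref{eq:endpoint} for \(u\). For the scheme, apply the same
inequality on \([t_n,t_{n+1}]\) to the Ornstein--Uhlenbeck process that runs from
\(\K_hU^n\) to \(U^{n+1}\). Then use \(G(\K_hU^n)=G(U^n)\) and induction.

For \(X=u\), inequality \eqref{eq:ito} also shows that
\[
 Y(t)\exp\Bigl\{4a\lambda\int_r^t\bigl(\tfrac37G(u(s))-C_0\bigr)\dd s\Bigr\},
 \qquad t\geq r,
\]
is a nonnegative local supermartingale. Its expectation is therefore at most
\(\E Y(r)\leq(1+B)\Theta\). Since \(Y(t)\geq1\), this gives
\eqref{eq:integrated}.
\end{proof}

\section{Strong approximation}
\label{sec:strong}

In this section, we prove the main theorem. Section~\ref{sec:residual}
constructs the corrector and shows that it has size \(h\).
Section~\ref{sec:uniform} compares the corrected approximation with the solution.

\subsection{The residual and its corrector}
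\label{sec:residual}

Let \(u_0\), \(a\), and \(\Theta\) be as in Proposition~\ref{prop:moments}. For
\(t=t_n+s\) with \(0\leq s<h\), define
\[
 y(t)=\K_sU^n,\qquad Z(t)=\int_{t_n}^te^{-\lambda(t-r)}\Phi\dd W(r),\qquad
 V(t)=e^{-\lambda s}y(t)+Z(t).
\]
By \eqref{eq:scheme}, the process \(V\) is continuous in \(H^6_0\), and
\(V(t_n)=U^n\). Since \(\partial_ty=F(y)\) on each step,
\begin{equation}
 \mathrm dV=\{F(V)-\lambda V-R\}\dd t+\Phi\dd W,\qquad
 R=F(V)-e^{-\lambda s}F(y).
 \label{eq:V}
\end{equation}
The terms containing \(\partial_x^3y\) cancel in \(R\). What remains is
\(R=R_1+R_2\), where
\begin{equation}
 R_1=-\partial_x^3Z-e^{-\lambda s}\partial_x(yZ),\qquad
 R_2=\tfrac12\partial_x\bigl\{(e^{-\lambda s}-e^{-2\lambda s})y^2-Z^2\bigr\}.
 \label{eq:R}
\end{equation}
The operator \(S(t)=e^{-t(\partial_x^3+\lambda)}\) has norm \(e^{-\lambda t}\)
on every \(H^m_0\). We define the corrector by
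\[
 \rho(t)=\int_0^tS(t-r)R(r)\dd r.
\]

\begin{lemma}[Size of the corrector]
\label{lem:corrector}
For \(2\leq p<\infty\) and \(t\geq0\),
\[
 \|V(t)\|_{p,1}\leq C_p\Theta^{1/p},\qquad
 \|\rho(t)\|_{p,1}\leq C_p\Theta^{1/p}h.
\]
\end{lemma}

\begin{proof}
Let \(t_n\leq t<t_{n+1}\). The function \(y(t)\) is \(\F_{t_n}\)-measurable, and
\(G(y(t))=G(U^n)\). Since an exponential dominates every power,
\eqref{eq:coercive} and \eqref{eq:endpoint} give
\[
 \E(1+\|y(t)\|_{H^2})^{2p}\leq C_p\,\E e^{4aG(U^n)}\leq C_p\Theta.
\]
The variable \(Z(t)\) is centered Gaussian and independent of \(\F_{t_n}\), with
\(\|Z(t)\|_{2p,4}\leq C_ph^{1/2}\). The bound on \(V\) follows. Since \(H^2\) is
an algebra, \eqref{eq:R} gives
\[
 \|R_1\|_{H^1}\leq C(1+\|y\|_{H^2})\|Z\|_{H^4},\qquad
 \|R_2\|_{H^1}\leq C\bigl(\lambda h\|y\|_{H^2}^2+\|Z\|_{H^2}^2\bigr).
\]
Moreover, \(R_1\) is linear in \(Z\). Consequently,
\[
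 \|R_1(t)\|_{p,1}\leq C_p\Theta^{1/p}h^{1/2},\qquad
 \E[R_1(t)\mid\F_{t_n}]=0,\qquad
 \|R_2(t)\|_{p,1}\leq C_p\Theta^{1/p}h.
\]

By Minkowski's inequality, \(R_2\) contributes at most \(C_p\Theta^{1/p}h\) to
\(\|\rho(t)\|_{p,1}\). The contribution of \(R_1\) to \(\rho(t)\) is the sum of
\[
 \xi_j=\int_{\Delta_j}S(t-r)R_1(r)\dd r,\qquad
 \Delta_j=[t_j,t_{j+1})\cap[0,t],\qquad0\leq j\leq n.
\]
Each \(\xi_j\) is \(\F_{t_{j+1}}\)-measurable, and
\(\E[\xi_j\mid\F_{t_j}]=0\). By (C), followed by the Minkowski and
Cauchy--Schwarz inequalities,
\[
 \begin{split}
 \Bigl\|\sum_j\xi_j\Bigr\|_{p,1}^2
 &\leq C_p\Theta^{2/p}h\sum_j\Bigl(\int_{\Delta_j}e^{-\lambda(t-r)}\dd r\Bigr)^2\\
 &\leq C_p\Theta^{2/p}h^2\int_0^te^{-2\lambda(t-r)}\dd r
 \leq C_p\Theta^{2/p}h^2.\qedhere
 \end{split}
\]
\end{proof}

\subsection{Strong convergence uniformly in time}
\label{sec:uniform}

We choose the weight and the damping so that
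\begin{equation}
 0<a\leq\min\Bigl\{\frac1{7\Cqv},\frac1{4C_0}\Bigr\},\qquad
 \lambda\geq\max\Bigl\{1,\,2\CK,\,\frac{7\CK}{4a}\Bigr\}.
 \label{eq:parameters}
\end{equation}

\begin{theorem}[Uniform-in-time strong convergence]
\label{thm:main}
Assume \eqref{eq:standing} and \eqref{eq:parameters}, and let
\(u(0)=U^0=u_0\in H^2_0\). Then
\begin{align}
 \sup_{n\geq0}\E\|u(t_n)-U^n\|^4&\leq Ce^{4aG(u_0)}h^4,\label{eq:fourth}\\
 \sup_{n\geq0}\E\left[e^{2aG(U^n)}\|u(t_n)-U^n\|^2\right]
 &\leq Ce^{4aG(u_0)}h^2.\label{eq:weighted}
\end{align}
In particular, \(\sup_n\E\|u(t_n)-U^n\|^2\leq Ce^{4aG(u_0)}h^2\). The constant
\(C\) depends only on \(a,\lambda,\Phi\), and the constants fixed in
Section~\ref{sec:lyapunov}.
\end{theorem}

\begin{proof}
Suppose first that \(u_0\in H^6_0\).

\step{Step 1: a pathwise error bound.}
Set \(z=u-V-\rho\), so that \(z(0)=0\). The noise cancels in \(u-V\), and
\(\partial_t\rho+(\partial_x^3+\lambda)\rho=R\). Hence \(z\) is continuous in
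\(H^3_0\) and piecewise \(C^1\) in \(L^2\). By \eqref{eq:skdv} and
\eqref{eq:V},
\[
 \partial_tz+(\partial_x^3+\lambda)z=-\tfrac12\partial_x(u^2-V^2).
\]
Since \(u^2-V^2=2uz-z^2+2V\rho+\rho^2\), this equation reads
\[
 \partial_tz+(\partial_x^3+\lambda)z+\partial_x\bigl(uz-\tfrac12z^2\bigr)=f,
 \qquad f=-\partial_x\bigl(V\rho+\tfrac12\rho^2\bigr).
\]
We take the inner product with \(z\). The terms \(\partial_x^3z\) and
\(\partial_x(z^2)\) drop out, and \eqref{eq:transport} gives
\[
 \begin{split}
 \frac12\frac{\mathrm d}{\mathrm dt}\|z\|^2
 &=-\lambda\|z\|^2-\frac12\int_\T(\partial_xu)z^2\dd x+\langle f,z\rangle\\
 &\leq\Bigl\{\frac{\CK}2(1+G(u))-\lambda\Bigr\}\|z\|^2+\|f\|\|z\|.
 \end{split}
\]
By Gronwall's inequality, almost surely,
\begin{equation}
 \|z(t)\|\leq\int_0^t\mathcal E(r,t)\|f(r)\|\dd r,\qquad
 \mathcal E(r,t)=\exp\int_r^t\Bigl\{\frac{\CK}2(1+G(u(s)))-\lambda\Bigr\}\dd s.
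 \label{eq:pathwise}
\end{equation}

\step{Step 2: moments of the error.}
Condition \eqref{eq:parameters} gives \(3\CK\leq12a\lambda/7\),
\(3\CK\leq3\lambda/2\), and \(4aC_0\leq1\). Therefore \eqref{eq:integrated} yields
\begin{equation}
 \E[\mathcal E(r,t)^6]\leq C\Theta\,e^{(3\CK-6\lambda+4aC_0\lambda)(t-r)}
 \leq C\Theta\,e^{-3\lambda(t-r)}.
 \label{eq:growth}
\end{equation}
Since \(H^1\) is an algebra, Lemma~\ref{lem:corrector} with \(p=24\) gives
\[
 \|f(r)\|_{12,0}\leq C\|\rho(r)\|_{24,1}
 \bigl(\|V(r)\|_{24,1}+\|\rho(r)\|_{24,1}\bigr)\leq C\Theta^{1/12}h.
\]
We apply Minkowski's inequality to \eqref{eq:pathwise}, and then H\"older's
inequality with \(\frac14=\frac16+\frac1{12}\):
\[
 \|z(t)\|_{4,0}\leq C\Theta^{1/4}h\int_0^te^{-\lambda(t-r)/2}\dd r
 \leq C\Theta^{1/4}h.
\]
Now \(u(t_n)-U^n=z(t_n)+\rho(t_n)\), so Lemma~\ref{lem:corrector} with \(p=4\)
proves \eqref{eq:fourth}. By the Cauchy--Schwarz inequality and
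\eqref{eq:endpoint},
\[
 \E\left[e^{2aG(U^n)}\|u(t_n)-U^n\|^2\right]
 \leq\bigl(\E e^{4aG(U^n)}\bigr)^{1/2}\bigl(\E\|u(t_n)-U^n\|^4\bigr)^{1/2}
 \leq C\Theta h^2.
\]

\step{Step 3: initial data in \(H^2_0\).}
Approximate \(u_0\) in \(H^2_0\) by elements of \(H^6_0\). By (A) and (B), the
corresponding \(U^n\) and \(u(t)\) converge in \(H^2_0\) in probability. Since
\(G\) is continuous on \(H^2_0\), Fatou's lemma extends \eqref{eq:fourth} and
\eqref{eq:weighted}, and also \eqref{eq:endpoint}, to \(u_0\).
\end{proof}

\begin{remark}[Comparison of parameter ranges]
Theorem~4.6 of \cite{LLZW} takes \(u_0\in H^6_0\), a number \(a\) that satisfies
\eqref{eq:parameters} and further upper bounds, and
\[
 \lambda\geq\max\Bigl\{1,\,2\CK,\,\frac{7e^{3/7}\CK}{6a}\Bigr\},\qquad
 0<h\leq h_*\leq\lambda^{-1}.
\]
Every choice of constants made there is admissible here. Indeed,
\(\bar\alpha_2\), \(C_0\), and \(\Cqv\) are chosen there so that
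\eqref{eq:coercive} and \eqref{eq:bq} hold. The constant \(\CK\) there satisfies
\[
 \|\K_h(v+w)-\K_hv\|^2\leq e^{\CK h(1+G(v))}\|w\|^2,\qquad v,w\in H^6_0.
\]
Differentiating at \(h=0\) and using density gives \eqref{eq:transport}. Since
\(e^{3/7}>3/2\), Theorem~\ref{thm:main} contains that theorem.
\end{remark}

\begin{remark}[Random initial data and finite time intervals]
By conditioning, Theorem~\ref{thm:main} holds for \(\F_0\)-measurable \(u_0\)
in \(H^2_0\), with \(\E e^{4aG(u_0)}\) on the right-hand side. The conditions
\(4aC_0\leq1\) and \(\lambda\geq2\CK\) enter only through the second inequality
in \eqref{eq:growth}. Without them, the bounds hold for \(t_n\leq T\) with a
constant depending on \(T\). This recovers the finite-time result
\cite[Theorem~4.4]{LLZW}.
\end{remark}

\section{Weak approximation and invariant measures}
\label{sec:weak}

In this section, we draw two consequences of the proof. As in \cite{GHMR,LLZW},
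let
\[
 d_a(v,w)=e^{a(G(v)+G(w))}\|v-w\|,
\]
and let \([\varphi]_{d_a}\) be the Lipschitz constant of
\(\varphi:H^2_0\to\mathbb R\) with respect to \(d_a\). Let \(\mathcal W_4\) be the
\(4\)-Wasserstein distance for the \(L^2\) norm. It dominates the
\(2\)-Wasserstein distance used in \cite{LLZW}.

\begin{corollary}[Weak error and invariant measures]
Assume \eqref{eq:standing} and \eqref{eq:parameters}, and let
\([\varphi]_{d_a}\leq1\). For \(u(0)=U^0=u_0\in H^2_0\),
\[
 \sup_{n\geq0}|\E\varphi(u(t_n))-\E\varphi(U^n)|\leq Ce^{4aG(u_0)}h.
\]
If \(\mu\) and \(\mu_h\) are invariant probability measures on \(H^2_0\) for
\eqref{eq:skdv} and \eqref{eq:scheme}, respectively, then
\[
 \mathcal W_4(\mu,\mu_h)\leq Ch,\qquad|\mu(\varphi)-\mu_h(\varphi)|\leq Ch.
\]
\end{corollary}

\begin{proof}
For random functions \(X\) and \(X'\), H\"older's inequality gives
\begin{equation}
 \E d_a(X,X')\leq\bigl(\E e^{4aG(X)}\bigr)^{1/4}
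 \bigl(\E e^{4aG(X')}\bigr)^{1/4}\|X-X'\|_{4,0}.
 \label{eq:holder}
\end{equation}
The first assertion follows from \eqref{eq:endpoint} and \eqref{eq:fourth}.

Let \(\nu\in\{\mu,\mu_h\}\) and \(L>0\). By invariance and \eqref{eq:endpoint},
\[
 \int\min\{e^{4aG},L\}\dd\nu\leq\int\min\{e^{-t_n}e^{4aG}+B,L\}\dd\nu.
\]
Letting \(n\to\infty\) and then \(L\to\infty\), we get
\(\int e^{4aG}\dd\nu\leq B\).

Next, repeat the proof of Theorem~\ref{thm:main} with possibly different initial
states \(u_0\) and \(U^0\), and with \(\Theta=e^{4aG(u_0)}+e^{4aG(U^0)}\). The
only change is an additional term \(\mathcal E(0,t)\|u_0-U^0\|\) in
\eqref{eq:pathwise}. Since \(\|u_0-U^0\|\leq C\Theta^{1/12}\), estimate
\eqref{eq:growth} gives
\[
 \E\|u(t_n)-U^n\|^4\leq C\Theta\,(h+e^{-\lambda t_n/2})^4.
\]
Draw \((u_0,U^0)\) from \(\mu\otimes\mu_h\), independently of \(W\), and take
\(n\) with \(e^{-\lambda t_n/2}\leq h\). Then \((u(t_n),U^n)\) is a coupling of
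\(\mu\) and \(\mu_h\) with \(\|u(t_n)-U^n\|_{4,0}\leq Ch\). This bounds
\(\mathcal W_4\), and \eqref{eq:holder} gives the remaining estimate.
\end{proof}

Existence, uniqueness, and higher regularity of these measures for large damping
are proved in \cite{GHMR} and \cite[Theorem~5.2]{LLZW}. We do not reprove them.

\section{Conclusion}
\label{sec:conclusion}

The uniform-in-time first-order convergence of the KdV--OU splitting follows from
an exponential moment bound for \(G\), a martingale bound for the convolved
residual, and an \(L^2\) energy inequality. Only \(H^2\) moments of the solution
and of the scheme enter. The estimates involve \(\Phi\) only through its norm in
\(L_2(\mathfrak U,H^4)\); the \(H^6\) assumption on the noise serves to justify
the computations. As in \cite{LLZW}, the damping must be large enough to
dominate the growth factor in the energy inequality.

\begin{thebibliography}{99}

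\bibitem{Burkholder}
D.~L. Burkholder, Sharp inequalities for martingales and stochastic integrals,
\emph{Ast\'erisque} 157--158 (1988), 75--94.

\bibitem{CHJ}
S. Cox, M. Hutzenthaler, A. Jentzen, Local Lipschitz continuity in the initial
value and strong completeness for nonlinear stochastic differential equations,
\emph{Mem. Amer. Math. Soc.} 296 (2024).

\bibitem{CDDS}
J. Cui, R. D'Ambrosio, S. Di Giovacchino, L. Sun, Strong error bounds at low
regularity for a time approximation of the stochastic KdV equation driven by
small additive noise, arXiv:2607.14813.

\bibitem{DD}
G. Da Prato, A. Debussche, Two-dimensional Navier--Stokes equations driven by a
space-time white noise, \emph{J. Funct. Anal.} 196 (2002), 180--210.

\bibitem{DZ}
G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions},
2nd ed., Cambridge University Press, 2014.

\bibitem{DW}
L. Dai, X. Wang, Perturbation estimates for order-one strong approximations of
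SDEs without globally monotone coefficients, arXiv:2401.00385.

\bibitem{DP}
A. Debussche, J. Printems, Convergence of a semi-discrete scheme for the
stochastic Korteweg--de Vries equation, \emph{Discrete Contin. Dyn. Syst. Ser.~B}
6 (2006), 761--781.

\bibitem{EKZ}
I. Ekren, I. Kukavica, M. Ziane, Existence of invariant measures for the
stochastic damped KdV equation, \emph{Indiana Univ. Math. J.} 67 (2018),
1221--1254.

\bibitem{GHMR}
N.~E. Glatt-Holtz, V.~R. Martinez, G.~H. Richards, On the long-time statistical
behavior of smooth solutions of the weakly damped, stochastically-driven KdV
equation, arXiv:2103.12942, version of October 2024.

\bibitem{HJ}
M. Hutzenthaler, A. Jentzen, On a perturbation theory and on strong convergence
rates for stochastic ordinary and partial differential equations with nonglobally
monotone coefficients, \emph{Ann. Probab.} 48 (2020), 53--93.

\bibitem{KT}
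T. Kappeler, P. Topalov, Global wellposedness of KdV in
\(H^{-1}(\mathbb T,\mathbb R)\), \emph{Duke Math. J.} 135 (2006), 327--360.

\bibitem{Kruse}
R. Kruse, Consistency and stability of a Milstein--Galerkin finite element scheme
for semilinear SPDE, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014),
471--516.

\bibitem{LLZW}
J. Li, C. Li, T. Zhou, Z. Wang, Uniform-in-time approximation and convergence of
invariant measures for the damped stochastic Korteweg--de Vries equation,
arXiv:2609.15700.

\bibitem{LNL}
J. Li, X. Niu, C. Li, Strong convergence rate of the implicit midpoint method for
stochastic KdV equations, arXiv:2610.17600.

\bibitem{MT}
G.~N. Milstein, M.~V. Tretyakov, \emph{Stochastic Numerics for Mathematical
Physics}, Springer, 2004.

\bibitem{MGK}
R.~M. Miura, C.~S. Gardner, M.~D. Kruskal, Korteweg--de Vries equation and
generalizations. II. Existence of conservation laws and constants of motion,
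\emph{J. Math. Phys.} 9 (1968), 1204--1209.

\end{thebibliography}

\end{document}
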